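\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\Pr}{{\mathbb P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Unif}{{\rm Unif}}
\newcommand{\1}{{\bf 1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Product replacement on groups of growing order]{Cutoff and mixing for product replacement on groups of growing order}
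\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the product replacement chain on generating $n$-tuples of a finite group $G$ that may depend on $n$. For every $G$ and every $n\ge C\log|G|$, we show that the total-variation mixing time is $\frac32n\log n+O(n\log|G|)$, with constants independent of $G$. The error term is optimal. The cutoff at time $\frac32n\log n$, proved by Peres, Tanaka and Zhai for fixed $G$, turns out to hold if and only if $|G|=n^{o(1)}$. When $\log|G|\le n^{1-\delta}$, we also determine the order of the mixing time for every group: it is $n\log n+n\log\diam(G)+n\log|G|/\log n$, where $\diam(G)$ is the largest diameter of a connected Cayley graph of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group and write $[n]:=\{1,\dots,n\}$. A \emph{configuration} is a map $\s:[n]\to G$. In one step of the \emph{product replacement chain} $(\s_t)_{t\ge0}$, a \emph{target} $i$, a \emph{source} $j\ne i$ and a sign $s$ are drawn uniformly, and $\s(i)$ is replaced by $\s(i)\s(j)^s$. The transition matrix is symmetric and preserves
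\[ \Sc:=\{\s\in G^n:\langle\s(1),\dots,\s(n)\rangle=G\}, \]
so the uniform distribution $\pi$ on $\Sc$ is stationary. Put
\[ d_\s(t):=\|\Pr_\s(\s_t\in\cdot\,)-\pi\|_{\rm TV},\qquad \tmix(\e):=\min\{t:\max_{\s\in\Sc}d_\s(t)\le\e\}. \]

The chain underlies a widely used algorithm for sampling from a finite group \cite{Celler}. For fixed $G$, Diaconis and Saloff-Coste \cite{DSC96,DSC98} proved mixing in $O_G(n^2\log n)$ steps and conjectured $O_G(n\log n)$. Chung and Graham \cite{CG} proved this for $G=\Z/2$, and Ben-Hamou and Peres \cite{BHP} found the cutoff in that case. Peres, Tanaka and Zhai \cite{PTZ} then showed that for every fixed $G$ there is a cutoff at $\frac32n\log n$ with window of order $n$.

In applications $G$ is large, and the known bounds are much less precise. Pak \cite{Pak} obtained a bound polynomial in $\log|G|$ when $n$ has order $\log|G|\log\log|G|$. Following an idea of Lubotzky and Pak \cite{LP}, Kaluba, Kielak and Nowak \cite{KKN} deduced from property (T) a bound $O(n^2\log|G|)$ on each connected component, for a version of the chain that multiplies on either side. Recently, Pillai and Smith \cite{PS} proved the bound $O(nk\log n)$ for $G=(\Z/2)^k$, and an analogous result for Heisenberg groups.

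Our first result makes the theorem of \cite{PTZ} uniform over all groups. Up to the constant $C_0$, it covers the whole range in which $G$ can be arbitrary, since $(\Z/2)^k$ needs $\log_2|G|$ generators.

\begin{theorem}\label{Thm:main}
There is an absolute constant $C_0$, and for each $\e\in(0,1)$ a constant $C_\e$, such that for every non-trivial finite group $G$ and every $n\ge C_0\log|G|$,
\begin{equation}\label{Eq:UB}
\tmix(\e)\le\frac32n\log n+C_\e\,n\log|G|
\end{equation}
and
\begin{equation}\label{Eq:LB}
\tmix(\e)\ge\frac32n\log n+\frac14n\log\min(|G|,n)-C_\e\,n.
\end{equation}
\end{theorem}

For fixed $G$ this is the theorem of \cite{PTZ}, including the window. For varying $G$ it gives the exact range of validity of that cutoff.

\begin{corollary}
Let $(G_n)$ be non-trivial finite groups with $n\ge C_0\log|G_n|$. The chain on generating $n$-tuples of $G_n$ has a cutoff at time $\frac32n\log n$ if and only if $|G_n|=n^{o(1)}$. In that case the window is $O(n\log|G_n|)$.
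\end{corollary}

The term $n\log|G|$ in \eqref{Eq:UB} has the right order. For $|G|\le n$ this holds for every group, by \eqref{Eq:LB}. For larger orders it holds for cyclic groups, by \eqref{Eq:LB} and Lemma \ref{Lem:crude-lower}. Other large groups can mix faster, and our second result says by how much. Let $\diam(G)$ be the maximum, over generating sets $\Sigma$, of the diameter of $G$ with respect to $\Sigma\cup\Sigma^{-1}$.

\begin{theorem}\label{Thm:order}
Let $\delta\in(0,1)$. For every non-trivial finite group $G$ and every $n\ge C_0\log|G|$ with $\log|G|\le n^{1-\delta}$,
\[ \tmix(1/4)\asymp n\log n+n\log\diam(G)+\frac{n\log|G|}{\log n}, \]
where the implied constants depend only on $\delta$.
\end{theorem}

We do not decide whether cutoff occurs at some later time when $|G|\ge n^c$, or whether Theorem \ref{Thm:order} holds for all $n\ge C_0\log|G|$.

\subsection{Columns of the transvection walk}

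For $G=(\Z/2)^k$, the chain describes the first $k$ columns of an $n\times n$ binary matrix under random row additions. This walk appears in an authentication protocol of Sotiraki \cite{Sotiraki}. Pillai and Smith \cite{PS} showed that the mixing time of its lazy version lies between constant multiples of $n\log n+nk/\log n$ and $nk\log n$. Since $\diam(G)=k$, Theorem \ref{Thm:order} shows that their lower bound is the true order for $k\le n^{1-\delta}$. Theorem \ref{Thm:main} gives $O(n\log n+nk)$ for all $k\le n/C_0$, and cutoff for $k=o(\log n)$.

The full matrix, $k=n$, lies outside our range. Ben-Hamou \cite{BH} proved the bound $O(n^2\log n)$ there; see \cite{BHO,BJN} for related walks over larger fields.

\subsection{Outline of proof}

We view $\s$ as a set of generators for a Cayley graph of $G$, and follow the chain through three periods:
\begin{itemize}
\item a burn-in period, at the end of which this graph is an expander;
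\item an averaging period, after which any given large set of sites defines a very good expander;
\item an entropy period, in which the relative entropy of $\s_t$ with respect to the uniform measure becomes small.
\end{itemize}
The first two periods correspond to those of \cite{PTZ}, and the averaging period starts from their difference equation. Combining a burn-in with entropy estimates for one coordinate given the others is the strategy of \cite{PS}. Two further ingredients are needed to get optimal bounds.

The first is a burn-in argument for arbitrary groups. We show that $\Tr(L^{-p}e^{-\theta L})$ contracts in expectation, where $L$ is the Laplacian of the Cayley graph. Its fluctuations are small because only $O(\log|G|)$ generators can individually carry a fixed fraction of $L$ in some direction. To reach $p\asymp\log n$, which Theorem \ref{Thm:order} requires, we give extra weight to sites that have not recently served as a source.

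The second concerns the entropy period. A log-Sobolev inequality bounds its length by $n$ times the \emph{product} of $\log|G|$ and $\log n$, whereas we need their \emph{sum}. The inequality is nearly sharp only when the missing entropy sits on a few sites. In that case, multiplying such a site by a typical unobserved site hides its value, so the marginals on subsets of sites approach uniformity at a much faster rate. We therefore follow the entropies of all large marginals at once.

\subsection{Organization of the paper}

Section \ref{Sec:UB} states the lemmas for the three periods and derives both upper bounds from them. The lemmas are proved in Sections \ref{Sec:Burn} and \ref{Sec:Entropy}. Section \ref{Sec:LB} contains the lower bounds.

\subsection{Notation}

We write $q:=\log|G|$ and always assume $n\ge C_0q$. As $q\ge\log2$, taking $C_0$ large also makes $n$ larger than any given absolute constant. The letters $c,C$ denote positive absolute constants that may vary between occurrences, and subscripts indicate other dependencies. No constant depends on $G$. Times are rounded to integers, and $(\Fc_t)$ is the natural filtration.

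For operators, $\|\cdot\|$ is the operator norm, $\Re A:=(A+A^*)/2$, and $\preceq$ is the semidefinite order. We use that $H\mapsto\Tr e^H$ is convex and increasing on Hermitian operators, and the Golden--Thompson inequality $\Tr e^{H+H'}\le\Tr(e^He^{H'})$.

\section{Proof of the upper bounds}\label{Sec:UB}

Let $\Hc$ be the space of complex functions on $G$ with mean zero, on which $G$ acts unitarily by $\rho(g)f(x):=f(xg)$. Put
\[ b(g):=I-\rho(g),\qquad \ell(g):=\Re b(g)=\tfrac12b(g)^*b(g)=\tfrac12b(g)b(g)^*. \]
Since $b(gh)=b(g)+\rho(g)b(h)$, we have
\begin{equation}\label{Eq:ell}
\ell(gh)=\ell(g)+\ell(h)-\Re\big(b(g)b(h)\big),\qquad \ell(gh)\preceq2\ell(g)+2\ell(h).
\end{equation}

\subsection{The burn-in period}

Let $L(\s):=\sum_i\ell(\s(i))$, let $\la(\s)$ be its least eigenvalue, and set
\[ \Ec(\g):=\{\s\in\Sc:\la(\s)\ge\g n\}. \]
For a unit vector $v\in\Hc$, the average of $\|b(g)v\|^2$ over $g\in G$ is $2$. For $\s\in\Sc$ we also have $\|b(g)v\|\le\diam(G)\max_i\|b(\s(i))v\|$. Therefore
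\begin{equation}\label{Eq:gap0}
\la(\s)\ge\diam(G)^{-2}\ge|G|^{-2}\qquad\text{for all }\s\in\Sc.
\end{equation}

\begin{lemma}\label{Lem:Burn}
There is an absolute constant $\g_0\in(0,1)$ such that the following hold for every $\s\in\Sc$.
\begin{enumerate}
\item[(i)] If $q\le u\le cn$ and $t\ge Cn\big(u+\log(n/\la(\s))\big)$, then $\Pr_\s(\s_t\notin\Ec(\g_0))\le e^{-u}$.
\item[(ii)] If $|G|\le\sqrt n$ and $n\ge n_\e$, then $\Pr_\s(\s_t\notin\Ec(\g_0))\le\e$ for some $t\le n\log n+C_\e nq$.
\item[(iii)] For each $\delta\in(0,1)$ there is $\g_\delta\in(0,\g_0]$ such that, if $q\le n^{1-\delta}$ and $n\ge n_\delta$, then $\Pr_\s(\s_t\notin\Ec(\g_\delta))\le1/8$ for some
\[ t\le C_\delta n\big(\log n+\log\diam(G)+q/\log n\big). \]
\end{enumerate}
\end{lemma}

\subsection{The averaging period}

For $R\subseteq[n]$, let $x_R(\s):=\sum_{i\in R}\rho(\s(i))$.

\begin{lemma}\label{Lem:Avg}
Let $0<\g\le\g_0$, $n\ge C_\g q$ and $\s\in\Ec(\g)$. For every $R\subseteq[n]$ and $t\le n^3$,
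\[ \Pr_\s\Big(\|x_R(\s_t)\|>ne^{-\g t/2n}+C_\g\sqrt{n(q+\log n)}\Big)\le n^{-20}. \]
\end{lemma}

\subsection{The entropy period}

The next lemma applies to all groups. The one after it recovers the sharp constant for small groups.

\begin{lemma}\label{Lem:Ent}
Let $0<\g\le\g_0$, $n\ge C_\g q$ and $\s\in\Ec(\g)$. Put $\ka:=\frac12\log\frac{n}{q+\log n}$. Then $d_\s\big(C_\g n(\log n+q/\ka)\big)\le1/8$.
\end{lemma}

\begin{lemma}\label{Lem:Small}
If $|G|\le n^{\g_0/4}$, $n\ge n_\e$ and $\s\in\Ec(\g_0)$, then $d_\s\big(\frac12n\log n+C_\e nq\big)\le\e$.
\end{lemma}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of the upper bounds in Theorems \ref{Thm:main} and \ref{Thm:order}]
The function $d_\s$ is non-increasing, and the Markov property gives
\[ d_\s(t+t')\le\Pr_\s(\s_t\notin\Ec(\g))+\max_{\s'\in\Ec(\g)}d_{\s'}(t'). \]
Lemma \ref{Lem:Burn}(i) with $u=4q$, together with \eqref{Eq:gap0} and Lemma \ref{Lem:Ent}, yields $\tmix(1/4)\le Cn(\log n+q)$. By submultiplicativity \cite[Section 4.5]{LPW}, $\tmix(\e)\le C_\e n(\log n+q)$.

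This proves \eqref{Eq:UB} if $|G|>n^{\g_0/4}$ or $n$ is bounded in terms of $\e$, because then $\log n\le C_\e q$. Otherwise \eqref{Eq:UB} follows from Lemmas \ref{Lem:Burn}(ii) and \ref{Lem:Small}, applied with $\e/2$.

For Theorem \ref{Thm:order}, bounded values of $n$ are covered by \eqref{Eq:UB}. For $n$ large in terms of $\delta$, combine Lemmas \ref{Lem:Burn}(iii) and \ref{Lem:Ent}, noting that $\ka\ge\frac\delta4\log n$.
\end{proof}

\section{Proofs for the burn-in and averaging periods}\label{Sec:Burn}

\subsection{Two operator inequalities}

The numbers $w_k$ below are known as importances in the theory of Cayley graph sparsification, where polylogarithmic bounds on the number of large ones are proved in \cite{HLMPZ,BKLM}. We need a bound on their sum. It comes from the known device of controlling total-variation increments of a random walk by its entropy; see \cite{BDKY}.

\begin{lemma}\label{Lem:importance}
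Let $g_1,\dots,g_n$ generate $G$, let $\om_k>0$, and put $L:=\sum_k\om_k\ell(g_k)$ and $w_k:=\|L^{-1/2}\ell(g_k)L^{-1/2}\|$. Then $\sum_k\om_kw_k\le2q$.
\end{lemma}
\begin{proof}
Write $b_k=b(g_k)$. Since $L^{-1}=2\int_0^\infty e^{-2tL}\,dt$,
\[ w_k=\tfrac12\|b_k^*L^{-1}b_k\|\le\int_0^\infty\|e^{-tL}b_k\|^2\,dt. \]
We have $e^{-tL}=\sum_xp_t(x)\rho(x)$, where $p_t$ is the law of the walk from the identity that multiplies by each of $g_k^{\pm1}$ at rate $\om_k/2$. Thus $\|e^{-tL}b_k\|\le\sum_x|p_t(x)-p_t(xg_k)|$. By Pinsker's inequality, the square of this sum is at most
\[ J_k(t):=\sum_x\big(p_t(x)-p_t(xg_k)\big)\big(\log p_t(x)-\log p_t(xg_k)\big). \]
The Shannon entropy of $p_t$ has derivative $\frac12\sum_k\om_kJ_k(t)$ and is at most $q$. Integrating over $t$ completes the proof.
\end{proof}

For $p\ge1$ and $\theta\ge0$, let $\phi(\la):=\la^{-p}e^{-\theta\la}$. The next proof averages over conjugations, as in \cite{SBT}.

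\begin{lemma}\label{Lem:trace}
Let $L$ and $L+\Delta$ be positive definite. Put $X:=L^{-1/2}\Delta L^{-1/2}$ and $Y:=X(I+X)^{-1}$. Then
\[ \Tr\phi(L+\Delta)\le\tfrac12\Tr\big[\phi(L)\big(e^{-2pY}+e^{-2\theta\Delta}\big)\big]. \]
\end{lemma}
\begin{proof}
For $z>0$ let $Q_z=(L+z)^{-1}$ and $Q_z'=(L+\Delta+z)^{-1}\preceq(L+\Delta)^{-1}$. Then
\[ Q_z-Q'_z=Q_z(\Delta-\Delta Q'_z\Delta)Q_z\succeq Q_zL^{1/2}YL^{1/2}Q_z. \]
Integrating over $z$ gives $\log(L+\Delta)-\log L\succeq\widetilde Y$. In an eigenbasis of $L$, the matrix $\widetilde Y$ is obtained by multiplying the entry of $Y$ at eigenvalues $(\la,\mu)$ by $(r/2)/\sinh(r/2)$, where $r=\log(\la/\mu)$.

This function of $r$ is the characteristic function of the probability density $\frac\pi2\cosh^{-2}(\pi t)$. Hence $\widetilde Y$ is an average of the operators $L^{{\rm i}t}YL^{-{\rm i}t}$. The operator $H=\log\phi(L)$ commutes with $L^{{\rm i}t}$, so monotonicity and convexity give
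\[ \Tr\phi(L+\Delta)\le\Tr e^{H-p\widetilde Y-\theta\Delta}\le\tfrac12\Tr e^{H-2pY}+\tfrac12\Tr e^{H-2\theta\Delta}. \]
Now apply the Golden--Thompson inequality.
\end{proof}

\subsection{A potential function}

Fix $\alpha\in(0,1]$ and $\eta\ge0$. Each site $k$ carries a number $\zeta_k\ge\eta$, initially equal to $\eta$. At a step with target $i$ and source $j$, let $m=\frac12\max(\zeta_i,\zeta_j)$ and set
\[ \zeta'_i:=\max(\zeta_i,m),\qquad\zeta'_j:=\max(m,\eta),\qquad\zeta'_k:=\zeta_k\quad(k\ne i,j). \]
The new values are $(1+\alpha/n)\zeta'_k$. Define weights $\om_k:=1+\zeta_k$, and let $L_t:=\sum_k\om_k\ell(\s_t(k))$, using the weights at time $t$.

Given $\Omega\ge1$, let $\Rc_t$ be the event that
\begin{equation}\label{Eq:regular}
\max_k\om_k\le\Omega\qquad\text{and}\qquad\sum_k\zeta_k^3\le27\eta^3n
\end{equation}
at all times up to $t$. If $\eta=0$, then $L_t=L(\s_t)$ and $\Rc_t$ always holds.

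\begin{lemma}\label{Lem:drift}
There are absolute constants $c_1\in(0,1)$ and $C_1$ with the following property. Consider either of the settings
\begin{enumerate}
\item[(U)] $\eta=0$, $p=\Omega=1$ and $c_*:=c_1$;
\item[(W)] $\eta=\alpha/2400$, $p,\Omega\ge1$ and $c_*:=\alpha\eta/48$.
\end{enumerate}
Suppose that
\begin{equation}\label{Eq:params}
C_1^p\Omega^4q\le c_*n\qquad\text{and}\qquad C_1\theta\Omega^2\le c_*.
\end{equation}
Then, with $\la_*:=c_*n/4$, for every starting state in $\Sc$ and every $t$,
\[ \E[\Tr\phi(L_t);\Rc_t]\le e^{-c_*pt/2n}\Tr\phi(L_0)+Cc_*^{-1}|G|(1+\theta n)\phi(\la_*). \]
\end{lemma}

\begin{proof}
Condition on a state satisfying \eqref{Eq:regular}. Write $L=L_t$, $b_k=b(\s_t(k))$, $\ell_k=\ell(\s_t(k))$ and $V=\sum_k\zeta_k\ell_k\preceq L$. By H\"older's inequality, $\sum_k\zeta_k\le3\eta n$. Let $w_k$ be as in Lemma \ref{Lem:importance}. Then $w_k\le1$, $\sum_kw_k\le2q$, and
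\[ \|L^{-1/2}b_k\|^2=\|L^{-1/2}b_k^*\|^2=2w_k. \]
Let $w_*:=(c_0/p\Omega)^2$ for a small absolute constant $c_0$. Call $k$ \emph{heavy} if $w_k>w_*$; there are at most $2q/w_*$ heavy sites. Put $\chi_k:=w_*/\max(w_*,w_k)$. By \eqref{Eq:params}, $\sum_k1/\chi_k\le n+2q/w_*\le2n$.

\smallskip\noindent\emph{Step 1: a bound for each move.}
Let the move be $(i,j,s)$, and write $b_j^s:=b(\s_t(j)^s)$. Let $\om',L',V'$ be computed from $\s_{t+1}$ and $\zeta'$, so that $L_{t+1}=L'+\frac\alpha nV'$. We have $\zeta'_i\ge\zeta_i$ and $\zeta'_j\ge\frac12\max(\zeta_i,\zeta_j)$. Hence \eqref{Eq:ell} gives $L\preceq6L'$ and $V\preceq6V'$, as well as
\[ L'-L=(\om'_i-\om_i)\ell_i+(\om'_i+\om'_j-\om_j)\ell_j-\om'_i\Re(b_ib_j^s). \]
The coefficient of $\ell_i$ is non-negative and that of $\ell_j$ is at least $1$. Define
\[ \Delta^\circ:=\chi_j\ell_j-\om'_i\Re(b_ib_j^s)+\frac{\alpha}{6n}V. \]
Let $\Delta:=L'-L+\frac\alpha{6n}V$ if $i$ and $j$ are both heavy, and $\Delta:=\Delta^\circ$ otherwise. Then $\Delta^\circ\preceq\Delta\preceq L_{t+1}-L$, and $\theta\|\Delta\|\le C\theta\Omega\le1$.

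Put $X=L^{-1/2}\Delta L^{-1/2}$. If both sites are heavy, then $X\succeq-\frac56I$. Otherwise $\|X\|\le w_*+2\Omega\sqrt{w_*}+1/n\le1/2p$. The function $x\mapsto e^{-2px/(1+x)}$ has second derivative at most $C^p$ on $[-\frac56,\infty)$, and at most $Cp^2$ on $[-\frac1{2p},\frac1{2p}]$. Let $\Gamma$ be the bound that applies to the move. Since $\phi$ is decreasing, Lemma \ref{Lem:trace} and Taylor's theorem give
\begin{equation}\label{Eq:taylor}
\Tr\phi(L_{t+1})\le\sum_v\phi(\la)\Big(1-\frac{p+\theta\la}{\la}\langle v,\Delta^\circ v\rangle+\Gamma\|Xv\|^2+C\theta^2\|\Delta v\|^2\Big).
\end{equation}
Here $v$ runs over an orthonormal eigenbasis of $L$, and $Lv=\la v$.

\smallskip\noindent\emph{Step 2: the linear term.}
Fix $v$ and put $\beta_k:=\|b_kv\|=\|b_k^*v\|\ge\|\ell_kv\|$, so that $\sum_k\om_k\beta_k^2=2\la$. Let $A:=\sum_k\chi_k\beta_k^2$ and $B:=\sum_k\zeta_k\beta_k^2$. Averaging over the sign turns $b_j^s$ into $\ell_j$, so
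\[ \E\langle v,\Delta^\circ v\rangle=\frac A{2n}+\frac{\alpha B}{12n}-\frac1{n(n-1)}\sum_{i\ne j}\om'_i\Re\langle b_i^*v,\ell_jv\rangle. \]
With $\om_j$ in place of $\om_i'$, the last sum would be
\begin{equation}\label{Eq:cross}
\sum_{i\ne j}\om_j\Re\langle b_i^*v,\ell_jv\rangle=\la\sum_i\langle v,\ell_iv\rangle-\sum_i\om_i\|\ell_iv\|^2\le\la^2.
\end{equation}
Since $|\om'_i-\om_j|\le\zeta_i+\zeta_j$, the error in this replacement is at most
\[ 2\sum_i\zeta_i\beta_i\sum_j\beta_j\le2\sqrt{3\eta nB}\sqrt{2nA}\le\frac n2\Big(\frac A4+100\eta B\Big). \]
As $100\eta\le\alpha/24$, we obtain
\begin{equation}\label{Eq:linear}
\E\langle v,\Delta^\circ v\rangle\ge\frac A{4n}+\frac{\alpha B}{24n}-\frac{2\la^2}{n^2}.
\end{equation}

\smallskip\noindent\emph{Step 3: the quadratic terms.}
We have $\la\|Xv\|^2=\|L^{-1/2}\Delta v\|^2$ and $\|L^{-1/2}Vv\|^2\le\la$. If $i,j$ are not both heavy, then using $\chi_jw_j\le w_*$,
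\[ \la\|Xv\|^2\le C\big(w_*\chi_j\beta_j^2+\Omega^2(w_i\beta_j^2+w_j\beta_i^2)+\la/n^2\big). \]
If both are heavy, then $\la\|Xv\|^2\le C\big(\Omega^2(\beta_i^2+\beta_j^2)+\la/n^2\big)$. Average over $(i,j)$, using $\sum_kw_k\le2q$ and the bound on the number of heavy sites. Once $c_0$ is fixed small enough, this gives
\[ \E\big[\Gamma\|Xv\|^2\big]\le\frac{pA}{8n\la}+\frac{C^p\Omega^4q}{n^2}. \]
Similarly, $\|\Delta v\|\le C\Omega(\beta_i+\beta_j)+\|Vv\|/n$ and $\|Vv\|^2\le2n\Omega\la$, so
\begin{equation}\label{Eq:square}
\E\|\Delta v\|^2\le C\Omega^2\la/n.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
In setting (U) we have $A\ge2c_0^2\la$, and we take $c_1=c_0^2/8$. In setting (W) we have $\zeta_k\ge\eta\om_k/2$, so $B\ge\eta\la$. In both settings $A/8+\alpha B/24\ge2c_*\la$. Insert \eqref{Eq:linear} and the bounds of Step 3 into \eqref{Eq:taylor}, and use \eqref{Eq:params}:
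\[ \E[\Tr\phi(L_{t+1})\mid\Fc_t]\le\sum_v\phi(\la)\Big(1-\frac{p+\theta\la}{n}\Big(c_*-\frac{2\la}n\Big)\Big). \]
For $\la\le\la_*$ the factor multiplying $\phi(\la)$ is at most $1-c_*p/2n$. For $\la_*<\la\le\|L\|\le4n$, it exceeds this value by at most $Cp(1+\theta n)/n$. The right side is therefore at most
\[ \Big(1-\frac{c_*p}{2n}\Big)\Tr\phi(L_t)+\frac{Cp}{n}|G|(1+\theta n)\phi(\la_*). \]
Iterating proves the lemma.
\end{proof}

Suppose $0<\g n\le\la_*$. If $L_t$ has an eigenvalue below $\g n$, then $\Tr\phi(L_t)\ge\phi(\g n)$. Since $L_0\succeq L(\s)$, Markov's inequality gives
\begin{multline}\label{Eq:markov}
\Pr_\s\big(L_t\not\succeq\g nI,\ \Rc_t\big)\\
\le|G|\,\frac{\phi(\la(\s))}{\phi(\g n)}\,e^{-c_*pt/2n}+Cc_*^{-1}|G|(1+\theta n)e^{-\theta(\la_*-\g n)}.
\end{multline}

\subsection{Reaching an expander: Proof of Lemma \ref{Lem:Burn}}

\begin{proof}[Proof of (i)]
Put $\g_0:=c_1/8$. Use \eqref{Eq:markov} in setting (U) with $\g=\g_0$ and $\theta=C'u/n$. For a large absolute constant $C'$, the second term is at most $e^{-u}/2$, and \eqref{Eq:params} holds if $u\le cn$. The first term is at most $|G|(n/\la(\s))e^{C'u-c_1t/2n}$, which is at most $e^{-u}/2$ for the stated $t$.
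\end{proof}

\begin{proof}[Proof of (ii)]
Let $\xi>0$ be small in terms of $\e$, and put $y_t:=\Tr L(\s_t)^{-1}$. Lemma \ref{Lem:drift} in setting (U) with $\theta=0$, together with \eqref{Eq:gap0}, gives
\[ \E y_t\le|G|^3e^{-c_1t/2n}+C|G|/n. \]
For $n$ large this is at most $\xi$ after $C_\xi nq$ steps. We restart the clock at that time.

Let $L=L(\s_t)$ and $\Delta=L(\s_{t+1})-L=\ell_j-\Re(b_ib_j^s)$. For a unit eigenvector $v$ of $L$ with eigenvalue $\la$, the calculations \eqref{Eq:cross} and \eqref{Eq:square} give
\[ \E[\langle v,\Delta v\rangle\mid\Fc_t]\ge\frac\la n-\frac{2\la^2}{n^2},\qquad\E[\|\Delta v\|^2\mid\Fc_t]\le\frac{C\la}n. \]
Also $(L+\Delta)^{-1}=L^{-1}-L^{-1}\Delta L^{-1}+L^{-1}\Delta(L+\Delta)^{-1}\Delta L^{-1}$, and $\|(L+\Delta)^{-1}\|\le6y_t$. Taking traces,
\[ \E[y_{t+1}\mid\Fc_t]\le\Big(1-\frac1n+\frac{Cy_t}n\Big)y_t+\frac{2|G|}{n^2}. \]

Let $T:=\lfloor n\log(\xi n/|G|)\rfloor$, and let $T'$ be the first time with $y_t>e^{-t/n}$. With $C$ as in the last display, put
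\[ \Pi_t:=\exp\Big(-\frac tn+\frac Cn\sum_{r<t}e^{-r/n}\Big)\in[e^{-t/n},e^{2C}e^{-t/n}]. \]
Before time $T'$, the conditional drift of $y_t/\Pi_t$ is at most $2|G|e^{(t+1)/n}/n^2$. Hence $\E[y_{T\wedge T'}/\Pi_{T\wedge T'}]\le C'\xi$, and so $\Pr(T'\le T)\le C'e^{2C}\xi$.

If $T'>T$, then $\la(\s_T)\ge e^{T/n}\ge\xi n/2|G|$. Part (i) with $u=q+\log(1/\xi)$ then brings the chain into $\Ec(\g_0)$ in $C_\xi nq$ more steps, except with probability $\xi$.
\end{proof}

\begin{proof}[Proof of (iii)]
Use setting (W) with $\Omega=n^{\delta/10}$ and $\alpha=1/(8r_0)$, where $r_0=\lceil50/\delta\rceil$. We first show that $\Pr(\Rc_{n^3})\to1$.

For $3\le r\le r_0$ let $Z_r:=\sum_k\zeta_k^r$. Passing from $\zeta$ to $\zeta'$ changes $Z_r$ by at most $-\zeta_j^r+2^{1-r}(\zeta_i^r+\zeta_j^r)+\eta^r$. Since $(1+\alpha/n)^r\le1+1/4n$,
\[ \E[Z_r(t+1)\mid\Fc_t]\le\Big(1-\frac1{4n}\Big)Z_r(t)+2\eta^r. \]
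Thus $\E Z_{r_0}(t)\le8n\eta^{r_0}$ for all $t$. By Markov's inequality and a union bound, some weight exceeds $\Omega$ by time $n^3$ with probability at most $Cn^4\Omega^{-r_0}\le C/n$.

Until that happens, $Z_3$ has increments bounded by $C\Omega^3$, and it has drift at most $-\eta^3$ whenever $Z_3\ge12\eta^3n$. So $\exp(c\eta^3\Omega^{-6}Z_3)$ is a supermartingale during each excursion above that level. One of the first $n^3$ excursions reaches $27\eta^3n$ with probability at most $n^3\exp(-c\eta^6n\Omega^{-6})$, which tends to $0$.

Now take $p=c\delta\log n$, with $c$ chosen so that $C_1^p\le n^{\delta/4}$, and $\theta=C_\delta(q+\log n)/n$. Then \eqref{Eq:params} holds for large $n$. Apply \eqref{Eq:markov} with $\g=c_*/8$. The second term is at most $1/n$ if $C_\delta$ is large. By \eqref{Eq:gap0}, the first is at most
\[ |G|\big(n\diam(G)^2\big)^pe^{\theta n-c_*pt/2n}. \]
This is at most $1/n$ at a time $t\le n^3$ of the required size. So, with probability at least $7/8$, both $\Rc_t$ and $L_t\succeq(c_*n/8)I$ hold.

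It remains to remove the weights. For $M>0$, \eqref{Eq:regular} implies $\sum_k\zeta_k\1\{\zeta_k>M\}\le n/M^2$. Hence $L_t\preceq(1+M)L(\s_t)+(2n/M^2)I$. Choosing $M^2=32/c_*$ gives $\la(\s_t)\ge c_*n/(16(1+M))$.
\end{proof}

\subsection{Sums over subsets: Proof of Lemma \ref{Lem:Avg}}

Apply \eqref{Eq:markov} in setting (U), with $\theta=c_1/C_1$ and with $\g/2$ in place of $\g$. Since $\la(\s)\ge\g n$, it gives $\Pr_\s(\la(\s_t)<\g n/2)\le C|G|ne^{-c\g n}$. Thus, for $n\ge C_\g q$,
\begin{equation}\label{Eq:persist}
\Pr_\s\big(\la(\s_t)<\g n/2\text{ for some }t\le n^3\big)\le n^{-21}.
\end{equation}

Write $x_t=x_R(\s_t)$. Averaging over the move gives the difference equation of \cite{PTZ}, in the form
\begin{equation}\label{Eq:DE}
x_{t+1}=x_t\Big(I-\frac{L(\s_t)}{n(n-1)}\Big)+r_t+M_{t+1}.
\end{equation}
Here $r_t=\frac1{n(n-1)}\sum_{i\in R}\rho(\s_t(i))\ell(\s_t(i))$ has norm at most $4|R|/n^2$, and $M_{t+1}$ is a martingale difference with
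\[ \|M_{t+1}\|\le4,\qquad\E\|M_{t+1}\|_{\HS}^2\le4|G||R|/n. \]
The operator in parentheses in \eqref{Eq:DE} has norm at most $1-\la(\s_t)/n^2$.

We use the matrix exponential moment method \cite{AW}. Let
\[ F(x):=\Tr\cosh\sqrt{x^*x}=\tfrac12\Tr\exp\begin{pmatrix}0&x\\x^*&0\end{pmatrix}, \]
which is increasing in the singular values of $x$. A centered Hermitian random matrix $M$ with $\|M\|\le4$ satisfies $\E e^{\vartheta M}\preceq e^{8\vartheta^2}I$. Hence, on the event $\la(\s_t)\ge\g n/2$, the Golden--Thompson inequality gives for $\vartheta>0$
\[ \E[F(\vartheta x_{t+1})\mid\Fc_t]\le e^{8\vartheta^2+4\vartheta/n}F\Big(\Big(1-\frac\g{2n}\Big)\vartheta x_t\Big). \]
Iterating backwards from time $t$,
\[ \E\big[F(\vartheta x_t);\ \min_{r<t}\la(\s_r)\ge\g n/2\big]\le|G|\exp\Big(\vartheta ne^{-\g t/2n}+\frac{16\vartheta^2n+8\vartheta}\g\Big). \]
Take $\vartheta=\sqrt{(q+\log n)/n}$. Since $F(\vartheta x)\ge\frac12e^{\vartheta\|x\|}$, the lemma follows from Markov's inequality and \eqref{Eq:persist}.\qed

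\section{Proofs for the entropy period}\label{Sec:Entropy}

For a random element $X$ of $G^m$, let $D(X):=mq-H(X)$ be its relative entropy with respect to the uniform measure. Similarly, $D(X\mid Y):=mq-H(X\mid Y)$. The functional $D$ is convex in the law of $X$, satisfies the chain rule, and increases under conditioning. Densities, integrals and $L^2$ norms are taken with respect to the uniform probability measure, and $D(f):=\int f\log f$.

The chain is doubly stochastic on $G^n$, so neither $D(\s_t)$ nor the maximal density of $\s_t$ increases with $t$. A law supported on $\Sc$ is at least as close in total variation to $\pi$ as to the uniform measure on $G^n$. By Pinsker's inequality, it therefore suffices to make $D$ small.

\subsection{Estimates for one and two sites}

Fix $\ka\ge2$ and put $\tau:=1+2q/\ka$. For a density $f$ on $G$, define the truncated entropy
\[ \psi(f):=\int\varphi(f),\qquad\varphi(x):=x\log\min(x,e^\ka)-\min(x,e^\ka)+1. \]
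Thus $\varphi$ equals $x\log x-x+1$ up to $e^\ka$ and then follows its tangent line. We have $\varphi(x)\ge(\sqrt x-1)^2$ for all $x\ge0$, and $\varphi(x)\ge\ka x/2$ for $x>e^\ka$. Moreover,
\[ 0\le(x\log x-x+1)-\varphi(x)\le x(\log x-\ka)_+. \]
If $X$ has density $f$ and $\xi:=\log f(X)\le q$, it follows that
\begin{equation}\label{Eq:psi}
\begin{gathered}
\Pr(\xi>\ka)\le2\psi(f)/\ka,\qquad\psi(f)\le D(f)\le\tau\psi(f),\\
D(f)\le3\psi(f)+\E(\xi-2\ka)_+.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem:one}
Let $P$ be a symmetric Markov kernel on $G$ whose norm on $\Hc$ is at most $e^{-\ka/2}/8$. Then $D(f)-D(Pf)\ge\psi(f)/2$ for every density $f$.
\end{lemma}
\begin{proof}
Let $X$ have density $f$, and let $Y$ be one step of $P$ from $X$. Put $F=\sqrt f$, $F'=\sqrt{Pf}$ and $h=\min(F,e^{\ka/2})$. Apply $\log z\ge1-1/z$ to $z=F(X)/(h(X)F'(Y))$:
\[ D(f)-D(Pf)=2\,\E\log\frac{F(X)}{F'(Y)}\ge\int f\log h^2+2-2\int Fh\,PF'. \]
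Since $\int F'\le1$,
\[ \int Fh\,PF'\le\int Fh+\tfrac18e^{-\ka/2}\|Fh-1\|_2\|F'-1\|_2. \]
We have $|Fh-1|\le2e^{\ka/2}|F-1|$. Jensen's inequality gives $\int F'\ge\int F$, so $\|F'-1\|_2^2\le\|F-1\|_2^2\le\psi(f)$. Finally, $2Fh\le f+h^2$. Altogether,
\[ D(f)-D(Pf)\ge\int f\log h^2+1-\int h^2-\tfrac12\psi(f)=\tfrac12\psi(f).\qedhere \]
\end{proof}

The next lemma shows that multiplication gains entropy whenever the two factors are unequally predictable. Independence is not required.

\begin{lemma}\label{Lem:two}
Let $X,Y$ be random elements of $G$ with densities $f,f'$. Put $\xi=\log f(X)$ and $\xi'=\log f'(Y)$. For $s=\pm1$,
\[ D(XY^s)\le D(X,Y)-\frac{D(X)+D(Y)}2-\E\log\cosh\frac{\xi-\xi'}2. \]
\end{lemma}
\begin{proof}
Let $F$ be the density of $(X,Y)$ and $h$ that of $XY^s$. By Jensen's inequality,
\[ \E\log\frac{h(XY^s)\,(f(X)+f'(Y))}{2F(X,Y)}\le\log\iint h(xy^s)\,\frac{f(x)+f'(y)}2=0. \]
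Now use $\log\frac{e^\xi+e^{\xi'}}2=\frac{\xi+\xi'}2+\log\cosh\frac{\xi-\xi'}2$.
\end{proof}

\subsection{A difference inequality for the marginals}

Fix a time $t$, and write $\s_S$ for the restriction of $\s_t$ to $S\subseteq[n]$. Let $D_m$ be the average of $D(\s_S)$ over all $S$ of size $m$, and put $a_m:=D_m-D_{m-1}$. Then $a_m$ is the average of $D(\s_t(i)\mid\s_R)$ over $|R|=m-1$ and $i\notin R$. Hence $0\le a_1\le\dots\le a_n$, as in Han's inequality \cite{Han}. The differences $a_{m+1}-a_m$ are averaged conditional mutual informations. They are small because they telescope, which is the idea behind correlation rounding \cite{RT}.

Let $f_{i,R}$ be the conditional density of $\s_t(i)$ given $\s_R$, and let $\xi_i:=\log f_{i,R}(\s_t(i))$. Averaging over $|R|=m-1$ and distinct $i,j\notin R$, define
\[ \psi_m:=\operatorname{avg}\E\,\psi(f_{i,R}),\qquad g_m:=\operatorname{avg}\E\log\cosh\frac{\xi_i-\xi_j}2\ge0. \]
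Terms carrying a factor $n-m$ are read as $0$ when $m=n$. We will use the hypothesis
\begin{equation}\label{Eq:balanced}
\Pr\big(\|x_R(\s_t)\|>e^{-\ka/2}|R|/8\big)\le2n^{-20}\qquad\text{whenever }|R|\ge n/3.
\end{equation}

\begin{lemma}\label{Lem:marginal}
Suppose \eqref{Eq:balanced} holds at time $t$, and let $D_m^+$ be the value of $D_m$ at time $t+1$. For $n/2\le m\le n$,
\[ D_m^+-D_m\le-\frac{\psi_m}{10}-\frac{n-m}{2n}g_m+\frac{n-m}n(a_{m+1}-a_m)+n^{-19}. \]
\end{lemma}
\begin{proof}
Fix $S$ of size $m$. By convexity, we may bound the change in $D(\s_S)$ separately on the following three kinds of move. A target outside $S$ changes nothing. For a target $i\in S$, put $R=S\setminus\{i\}$. Then $\s_R$ is unchanged, so only $D(\s_t(i)\mid\s_R)$ changes.

The target is $i$ and the source lies in $R$ with probability $\frac{m-1}{n(n-1)}$. On this event, $f_{i,R}$ is replaced by $Pf_{i,R}$, where $P$ is determined by $\s_R$ and acts on $\Hc$ as $\Re x_R(\s_t)/|R|$. By Lemma \ref{Lem:one} and \eqref{Eq:balanced}, the change is at most $-\frac12\E\psi(f_{i,R})+qn^{-20}$.

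For a given source $j\notin S$ and a given sign, apply Lemma \ref{Lem:two} conditionally on $\s_R$. Averaged over $(S,i,j)$, the new value of $D(\s_t(i)\mid\s_R)$ is at most $(a_m+a_{m+1})-a_m-g_m$, while the old value is $a_m$. Therefore
\[ D_m^+-D_m\le-\frac{m(m-1)}{n(n-1)}\frac{\psi_m}2+\frac{m(n-m)}{n(n-1)}(a_{m+1}-a_m-g_m)+n^{-19}, \]
which implies the claim.
\end{proof}

\begin{lemma}\label{Lem:stage}
Let $n\ge40\tau$. Suppose that $\s_0$ is random with density at most $e^K$, where $K=kn\ka\le nq$, and that \eqref{Eq:balanced} holds for all $t<T$. Then
\[ D(\s_T)\le\Big(1+\frac\tau{1+k}\Big)K\exp\Big(-\frac{cT}{(1+k)n}\Big)+n^{-10}. \]
\end{lemma}
\begin{proof}
We first bound $g_m$ from below. Fix $t<T$ and $R$ of size $m-1$, and let $u=n-m\ge1$, so that $u+1$ sites lie outside $R$. Put
\[ A:=\sum_{i\notin R}(\xi_i-2\ka)_+,\qquad N:=|\{j\notin R:\xi_j>\ka\}|. \]
Since $\log\cosh z\ge|z|-\log2$ and $\ka\ge2$, we have $\log\cosh\frac{\xi_i-\xi_j}2\ge\frac12(\xi_i-2\ka)_+$ whenever $\xi_j\le\ka$. Summing over ordered pairs of distinct sites outside $R$,
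\[ \sum_{i\ne j}\log\cosh\frac{\xi_i-\xi_j}2\ge A(u+1-N). \]

Next, $e^A\le\prod_{i\notin R}\big(1+f_{i,R}(\s_t(i))\big)$, and this product has mean at most $2^n$ under the uniform measure on $G^n$. The density of $\s_t$ is at most $e^K$, so $\Pr(A>K+2n)\le e^{-n}$. As $A\le nq\le n^2$, we get
\[ \E[AN]\le(K+2n)\E N+n^3e^{-n}. \]
By \eqref{Eq:psi}, the averages over $R$ of $\E A$ and $\E N$ are at least $(u+1)(a_m-3\psi_m)$ and at most $2(u+1)\psi_m/\ka$, respectively. Dividing by $u+1$, we conclude that
\[ ug_m\ge ua_m-5(1+k)n\psi_m-n^3e^{-n}. \]

In Lemma \ref{Lem:marginal}, decrease the coefficient of $ug_m$ from $1/2n$ to $1/(100(1+k)n)$. Then use the last inequality and $\psi_m\ge a_m/\tau$. For $n/2\le m\le n$, this gives
\[ D_m^+-D_m\le-\Big(\frac1{20\tau}+\frac{n-m}{100(1+k)n}\Big)a_m+\frac{n-m}n(a_{m+1}-a_m)+2n^{-19}. \]

From now on sums run over $m_0:=\lceil n/2\rceil\le m\le n$. Define
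\[ z:=(1+k)n/\tau\ge1,\qquad\Psi:=zD_n+\sum_mD_m. \]
Summation by parts gives $\sum_m(n-m)(a_{m+1}-a_m)\le\sum_ma_m$. Since $1/n\le1/40\tau$ and $D_n^+\le D_n$,
\[ \Psi^+-\Psi\le-\frac1{100(1+k)n}\sum_m(n-m+z)a_m+n^{-17}. \]
Because $(a_m)$ is non-decreasing, we have $D_n\le2\sum_ma_m$ and
\[ \sum_mD_m\le n^2a_{m_0}+\sum_m(n-m+1)a_m\le9\sum_m(n-m+1)a_m. \]
Hence $\Psi\le C\sum_m(n-m+z)a_m$, and so
\[ \Psi^+\le\Big(1-\frac c{(1+k)n}\Big)\Psi+n^{-17}. \]
Initially $\Psi\le(z+n)K$, and at all times $D_n\le\Psi/z$. Iterating, and using $k\le n$, proves the lemma.
\end{proof}

\subsection{General groups: Proof of Lemma \ref{Lem:Ent}}

Taking $C_\g$ large ensures that $\ka$ is large in terms of $\g$ and that $n\ge40\tau$. Note that $\sqrt{n(q+\log n)}=ne^{-\ka}$. By Lemma \ref{Lem:Avg}, the bound \eqref{Eq:balanced} holds with $n^{-20}$ on its right side for $t_0\le t\le n^3$, where $t_0=C_\g n\log n$. So \eqref{Eq:balanced} holds at these times even after conditioning on an event of probability at least $1/2$.

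Let $k_j:=2^{-j}q/\ka$ and $K_j:=k_jn\ka$. At time $t_0$ the density is at most $|G|^n=e^{K_0}$. We proceed in stages $j=0,1,\dots$, each beginning with a density at most $e^{K_j}$.

If $k_j\ge1$, run the chain for $Cnk_j(j+1)$ steps. Since $\tau/(1+k_j)\le2^{j+1}$, Lemma \ref{Lem:stage} shows that the resulting density $f$ satisfies $D(f)\le2^{-j}K_j/100$. The mean of $(\log f)_+$ under $f$ is at most $D(f)+1$, and $K_j\ge2n$. Therefore
\[ \Pr\big(\log f>K_j/2-1\big)\le2^{-j}/40+2/n. \]
Condition on the complementary event, which depends only on the current state. The new density is at most $e^{K_j/2}=e^{K_{j+1}}$.

There are at most $1+\log_2n$ such stages, so the total probability discarded is at most $1/16$. In particular, \eqref{Eq:balanced} remains valid throughout. The stages take $\sum_jCnk_j(j+1)\le C'nq/\ka$ steps in all.

Once $k_j<1$, Lemma \ref{Lem:stage} makes the relative entropy less than $1/n$ in $Cn\log n$ further steps. The total time is below $n^3$, and by Pinsker's inequality the total-variation distance is at most $1/16+n^{-1/2}\le1/8$.\qed

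\subsection{Small groups: Proof of Lemma \ref{Lem:Small}}

Let $T:=\lceil\frac12n\log n\rceil$, and now take $\ka=\max(2,q)$. Then $\psi(f)=D(f)$ for every density $f$ on $G$. Since $|G|\le n^{\g_0/4}$, Lemma \ref{Lem:Avg} gives \eqref{Eq:balanced} for $T\le t\le n^3$. Put
\[ W_t:=\sum_iD\big(\s_t(i)\mid\s_t(j),\,j\ne i\big)\ge D(\s_t). \]
At these times, Lemma \ref{Lem:marginal} with $m=n$ reads
\begin{equation}\label{Eq:top}
D(\s_{t+1})\le D(\s_t)-\frac{W_t}{10n}+n^{-19}.
\end{equation}
It is enough to prove that $D(\s_{T+n})\le C|G|^2$. Indeed, \eqref{Eq:top} then brings $D$ below $\e^2$ in $C_\e nq$ more steps.

We first estimate second moments. Let $\e_t:=e^{-\g_0t/2n}+C\sqrt{(\log n)/n}$. Since $L(\s_t)=nI-\Re x_{[n]}(\s_t)$, Lemma \ref{Lem:Avg} gives $\la(\s_t)\ge(1-\e_t)n$ except with probability $n^{-20}$. Using \eqref{Eq:DE} and $\|x_R\|_{\HS}^2\le|G||R|^2$, we find
\[ \E\|x_R(\s_{t+1})\|_{\HS}^2\le e^{-2(1-\e_t)/n}\,\E\|x_R(\s_t)\|_{\HS}^2+C|G||R|/n. \]
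As $\sum_{t\le T+n}\e_t\le Cn$, for $T\le t\le T+n$ we obtain
\begin{equation}\label{Eq:HS}
\E\|x_R(\s_t)\|_{\HS}^2\le C|G|\big(|R|^2e^{-2t/n}+|R|\big)\le2C|G||R|.
\end{equation}

Fix such a $t$. As in \cite{BHP,PTZ}, the law of $\s_t$ is invariant under permutations within each class $B_g:=\{i:\s_0(i)=g\}$. We combine this with an estimate for sampling without replacement, in the spirit of \cite{Stam}.

Let $R\subseteq[n]$ and $i\in U:=B_g\setminus R$. Given $\s_R$ and the empirical measure $\nu$ of $\s_U$, the value $\s_t(i)$ has law $\nu$. The relative entropy of $\nu$ is at most its $\chi^2$-divergence from the uniform measure, which equals $\|x_U(\s_t)\|_{\HS}^2/|U|^2$. So \eqref{Eq:HS} gives
\begin{equation}\label{Eq:urn}
D(\s_t(i)\mid\s_R)\le C|G|/|U|.
\end{equation}

Let $\vartheta\in(0,1]$. Reveal the sites one at a time, postponing $\lfloor\vartheta|B_g|\rfloor$ sites of each class until the end. For a site of $B_g$ that is not postponed, \eqref{Eq:urn} applies with $|U|>\vartheta|B_g|$. For a postponed site we condition on all the others; by symmetry, these terms add up to at most $\vartheta W_t$. The chain rule gives
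\[ D(\s_t)\le C_2|G|^2/\vartheta+\vartheta W_t \]
for an absolute constant $C_2\ge1$.

If $D(\s_t)\ge2C_2|G|^2$, the choice $\vartheta=2C_2|G|^2/D(\s_t)$ yields $W_t\ge D(\s_t)^2/(4C_2|G|^2)$. By \eqref{Eq:top}, $1/D(\s_t)$ then increases by at least $c/(n|G|^2)$ in the next step. Hence $D(\s_{T+n})\le C|G|^2$.\qed

\section{Proof of the lower bounds}\label{Sec:LB}

Let $\Unif$ be the uniform measure on $G^n$. A uniform element of $G$ lies outside a given proper subgroup with probability at least $1/2$. So the expected number of independent samples needed to generate $G$ is at most $2\log_2|G|$. It follows that $\Unif(\Sc)\ge1/2$, and hence $\pi\le2\,\Unif$.

Choose a generating set $\{g_1,\dots,g_k\}$ attaining $\diam(G)$. Deleting redundant generators cannot reduce the diameter, so we may assume $k\le\log_2|G|$. We start the chain from $\s_\star:=(g_1,\dots,g_k,1,\dots,1)$.

\begin{lemma}\label{Lem:crude-lower}
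For every $t\ge0$,
\[ d_{\s_\star}(t)\ge1-\frac{2(2n^2)^t}{|G|^n}\qquad\text{and}\qquad d_{\s_\star}(t)\ge1-2e^{-n/8}-\frac{8e^{t/n}}{\diam(G)}. \]
\end{lemma}
\begin{proof}
The first bound holds because $\s_t$ takes at most $(2n^2)^t$ values.

For the second, let $\Lambda(\s)$ be the sum of the word lengths of the entries of $\s$ with respect to $g_1^{\pm1},\dots,g_k^{\pm1}$. A step increases $\Lambda$ by at most the length of the source, so $\E\Lambda(\s_t)\le k(1+1/n)^t\le ne^{t/n}$.

The elements of length less than $\diam(G)/2$ form at most half of $G$, since this set is disjoint from its translate by an element of maximal length. By Hoeffding's inequality, $\pi(\Lambda<n\diam(G)/8)\le2e^{-n/8}$. Markov's inequality for $\Lambda(\s_t)$ completes the proof.
\end{proof}

For \eqref{Eq:LB} we refine the two-stage argument of \cite{PTZ}. Let $N_t$ be the number of entries of $\s_t$ equal to the identity. Put $\nu:=n/|G|$ and $\varsigma:=\sqrt{\nu+1}$.

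\begin{lemma}\label{Lem:identity}
If $N_0\ge3n/4$, then for all $a>0$ and $t\ge0$,
\[ \Pr(N_t\le\nu+a\varsigma)\le\exp\Big(a+2-\frac{n(1-1/n)^t}{8\varsigma}\Big). \]
\end{lemma}
\begin{proof}
Write $N_{t+1}-N_t=B-A$, where $A$ and $B$ indicate that the target holds the identity before and after the move. Then $\E[A\mid\Fc_t]=N_t/n$. If $n_g$ is the number of entries of $\s_t$ equal to $g$, then by Cauchy--Schwarz
\[ n(n-1)\,\E[B\mid\Fc_t]\ge\sum_g\Big(\frac{n_g+n_{g^{-1}}}2\Big)^2-n\ge n(\nu-1). \]
In particular, $\E[B\mid\Fc_t]\ge(\nu-1)/n$.

Let $0<y\le1/2$. We have $(1-y)^{B-A}\le1+\frac y{1-y}A-yB$. Use $1+x\le e^x$, and then $e^x\le(1+x)e^{x^2/2}$ with $x=y/((1-y)n)$. This gives
\[ \E[(1-y)^{N_{t+1}}\mid\Fc_t]\le\Big(1-y\Big(1-\frac1n\Big)\Big)^{N_t}\exp\Big(\frac{2y^2-y(\nu-1)}n\Big). \]
Iterate, writing $r=(1-1/n)^t$. Since $N_0-\nu\ge n/4$,
\[ \E(1-y)^{N_t}\le e^{-yrN_0-y(1-r)(\nu-1)+2y^2}\le e^{-y\nu-yrn/4+1}. \]
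The claim follows from Markov's inequality with $y=1/2\varsigma$, using $-\log(1-y)\le y+y^2$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{Thm:main} and \ref{Thm:order}]
For \eqref{Eq:LB} we may assume that $n$ is large in terms of $\e$. If $q>\log^3n$, the first bound in Lemma \ref{Lem:crude-lower} gives $\tmix(\e)\ge2n\log n$, which suffices.

Suppose then that $q\le\log^3n$. For a large constant $\beta$, set
\[ t_1:=\Big\lfloor n\log\frac n{\beta k}\Big\rfloor,\qquad t_2:=\Big\lfloor(n-1)\log\frac n{\beta\varsigma}\Big\rfloor. \]
A step can create a new non-identity entry only if the source is not the identity. Hence $\E[n-N_{t_1}]\le k(1+1/n)^{t_1}\le n/\beta$, and $N_{t_1}\ge3n/4$ except with probability $4/\beta$.

Now apply Lemma \ref{Lem:identity} with $a=\beta/16$, noting that $(1-1/n)^{t_2}\ge\beta\varsigma/n$. Under $\pi$, Chebyshev's inequality shows that there are more than $\nu+a\varsigma$ identity entries with probability at most $2/a^2$. Therefore
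\[ d_{\s_\star}(t_1+t_2)\ge1-\frac4\beta-e^{2-\beta/16}-\frac{512}{\beta^2}, \]
which exceeds $\e$ when $\beta$ is large. Since $\varsigma^2\le2n/\min(|G|,n)$,
\[ t_1+t_2\ge\frac32n\log n+\frac12n\log\min(|G|,n)-n\log k-C_\beta n. \]
Finally, $k\le2q\le2\log^3n$ implies $\log k\le\frac14\log\min(|G|,n)+C$. This proves \eqref{Eq:LB}.

For Theorem \ref{Thm:order}, Lemma \ref{Lem:crude-lower} gives $\tmix(1/4)\ge cnq/\log n$ and $\tmix(1/4)\ge n\log(\diam(G)/16)$. By \eqref{Eq:LB}, and trivially for bounded $n$, we also have $\tmix(1/4)\ge cn\log n$. These three bounds together give the result.
\end{proof}

\end{document}
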